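\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{\bf Tropical Del Pezzo Surfaces of All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Removing the $(-1)$-curves from a del Pezzo surface of degree at most $5$ leaves a very affine surface. We prove that its tropicalization is contractible and is determined by its metric trees at infinity. This holds for every such surface over every valued field. It extends a theorem of Ren, Shaw and Sturmfels on generic cubic surfaces, and it covers the $56$ trees in degree $2$ and the $240$ trees in degree $1$.
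\end{abstract}

\section{Introduction}

A del Pezzo surface $X$ of degree $d=5,4,3,2,1$ has $10,16,27,56,240$ curves of self-intersection $-1$. We call them \emph{lines}. Their complement $X^0$ is very affine. Over a valued field, it tropicalizes in its intrinsic torus to a weighted polyhedral surface $\trop(X^0)$.

Each line $L$ contributes a metric tree $T_L$ at infinity. This is the convex hull, in the Berkovich space of $L$, of the points where other lines meet $L$. A leaf is labeled by the lines through it, counted with intersection multiplicity. The trees, glued along their common leaves, form the \emph{tree arrangement} of $X$. An isomorphism of arrangements is a family of isometries that respects labels and gluing.

\begin{theorem}\label{thm:main}
Let $X$ be a marked del Pezzo surface of degree $d\le5$ over a field $K$ with a real valuation. Then $\trop(X^0)$ is contractible. Two such surfaces with isomorphic tree arrangements have the same tropicalization up to translation, including multiplicities.
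\end{theorem}

There is no genericity hypothesis, and no restriction on the characteristic of $K$ or of its residue field. The proof uses no computer.

Ren, Shaw and Sturmfels \cite[Theorem 1.1]{RSS} found the two generic types of tropical cubic surfaces in characteristic zero, and showed that these are contractible and characterized by their $27$ trees. They also treated $d=4,5$ and listed the stable degenerate types of cubics. Their computation rests on the moduli fans of Hacking, Keel and Tevelev \cite{HKT}. Cueto and Deopurkar \cite{CD} studied anticanonical tropical cubics and their trees, for surfaces without Eckardt points in residue characteristic other than $2$ and $3$. Schock \cite{Sch} described the corresponding stable pairs, allowing Eckardt points. The extension to degrees $2$ and $1$ is raised as a question at the end of \cite{RSS}, where complicated genericity hypotheses are anticipated. We know of no earlier result of this kind in those degrees. The model for all these statements is the description of tropical planes by trees in \cite{HJJS}.

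We use three techniques to prove contractibility:
\begin{itemize}
\item graphs over tropical planes for $d\ge3$, in Section \ref{sec:planes};
\item branched double covers for $d\le2$, in Section \ref{sec:covers};
\item Tate curves in the anticanonical pencil for $d=1$, in Sections \ref{sec:tate} and \ref{sec:collapse}.
\end{itemize}
The surface is recovered from its trees in Section \ref{sec:planes} for $d\ge3$, and in Section \ref{sec:trees} for $d\le2$.

To see what changes below degree $3$, take a general surface of degree $2$ with the trivial valuation. Its tropicalization is a fan with $56$ rays. It has $756$ cones of multiplicity one, and $28$ cones of multiplicity two coming from lines that meet twice. Over the latter, the fibers of the tropicalization map are disconnected. We must show that such identifications never create loops or spheres.

\section{Tropical Planes and Conic Bundles}\label{sec:planes}

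We extend $K$ so that it is complete and algebraically closed with value group $\R$, and put $|\cdot|=e^{-\val}$. Points are points of Berkovich spaces. The Berkovich space of $X^0$ is contractible. Indeed, $X^0$ is Zariski open in a torus, and the deformation retraction of a torus onto its skeleton \cite[Chapter 6]{Ber} never decreases the absolute value of a polynomial.

Let $s_L$ be a section defining $L$. We lift points to the universal torsor, so that
$$w(x)=(\val s_L(x))_L\ \in\ V:=\R^{\{\rm lines\}}/\operatorname{Hom}(\Pic X,\R).$$
The map $w$ is proper, and its image $\cT=\trop(X^0)$ is pure of dimension two and balanced \cite{MS}. A point of a polyhedron is \emph{generic} if it avoids countably many given hyperplanes.

We recall some facts on tropical planes. Let $b_1,\dots,b_m$ be linear forms that span the dual of $K^3$. The tropicalization of $(b_1,\dots,b_m)$ is the tropical span of its cocircuits \cite{YY}. It is therefore contractible, and determined by the points where two of the lines $b_i=0$ meet. For a point $u$ in it, $\DD_u=\{\val b_i\ge u_i \text{ for all } i\}$ is a polydisc. Any three $b_i$ with independent reductions $\tilde b_i$ are coordinates on $\DD_u$. Its Gauss point $\xi_u$, given by the supremum norm $\|\cdot\|_u$, depends continuously on $u$. The fiber over $u$ is the connected set of points whose reductions avoid the lines $\tilde b_i=0$. A form with no zero on this fiber reduces to a product of the $\tilde b_i$, so its absolute value is constant there. A nonzero quadric is not divisible by all three coordinates, so
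\begin{equation}\label{eq:max}
\text{the norm $\|g\|_u$ of a quadric $g$ is attained in $\DD_u$ on one of the lines $b_i=0$.}
\end{equation}

A \emph{conic unit} is the ratio of two singular fibers of a conic bundle on $X$. It involves four lines. We regard units modulo constants.

\begin{lemma}\label{lem:span}
The conic units generate the units of $X^0$. If $d\le4$ and $L,M$ are disjoint lines, then the conic units not involving $L,M$ generate all units not involving $L,M$.
\end{lemma}

\begin{proof}
Blow down to $\PP^2$, with exceptional curves $E_i$ and lines $F_{ij}$. The relations $F_{ij}+E_j\sim F_{ik}+E_k$ generate all relations among these, also when $F_{12}$ is omitted. A $(-1)$-curve of plane degree $2,3,4,5$ forms a singular fiber with some $E_i$. That conic bundle has another fiber whose components have degrees $(1,1),(1,2),(2,2),(2,3)$ respectively. A sextic plus a suitable $F_{ij}$ is a fiber equivalent to a cubic plus a quartic. So each curve of degree at least $2$ can be eliminated in favor of curves of lower degree. For the second claim, use the Weyl group to give $L,M$ the top degree if $d\le3$, and to make them the conic and $F_{12}$ if $d=4$.
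\end{proof}

\begin{lemma}\label{lem:match}
Suppose $X$ and $X'$ have isomorphic tree arrangements. After rescaling the sections $s'_M$, corresponding points of $T_L$ and $T'_L$ have lifts with $|s_M|=|s'_M|$ for all $M$.
\end{lemma}

\begin{proof}
For $d=5$ the surface is unique, so let $d\le4$. The map from the interior of $T_L$ to $V/\R e_L$ is determined up to translation by the labeled tree. Hence the translations that match $T_L$ with $T_L'$ form an affine line $\Lambda_L\subset V$ parallel to $e_L$.

The base of a conic bundle tropicalizes to a tropical line with at least three ends. At most one translation carries it to its counterpart for $X'$. A horizontal line surjects onto the base, and a vertical line maps to an end. So the translation of a conic unit prescribed by $\Lambda_L$ is the same for all $L$ not involved in that unit. By Lemma \ref{lem:span}, $\Lambda_L$ meets $\Lambda_M$ whenever $L,M$ are disjoint. For three disjoint lines the directions $e_L$ are independent, so the three affine lines are concurrent. The disjointness graph is connected, and so is its restriction to the lines disjoint from a given one. Hence all $\Lambda_L$ share a point.
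\end{proof}

Let $d\ge3$, and let $\pi:X\to\PP^2$ be a blow-down. The $F_{ij}$ define a tropical plane $\cL_\pi$. The other non-exceptional lines are conics. Let $\cT_\pi=\{w(\xi_u):u\in\cL_\pi\}$. This is the graph over $\cL_\pi$ of the functions $-\log\|g\|_u$, where $g$ runs over these conics.

\begin{proposition}\label{prop:union}
If $d\ge3$, then $\cT$ is the union of the graphs $\cT_\pi$.
\end{proposition}

\begin{proof}
Fix a $2$-cell $\sigma$ of $\cT$. The units of a conic bundle $c$ factor through a curve, so their slopes on $\sigma$ are multiples of one linear form. Call $c$ \emph{active} if this form is nonzero, and call $c,c'$ \emph{neighbors} if $c\cdot c'=1$. By Lemma \ref{lem:span}, there are active $c,c'$ with independent forms. We claim that they can be chosen to be neighbors. This is clear for $d=5$.

For $d=5$, the units of any three of the five conic bundles generate all units. So if one is active, then at least three are. For $d\le4$ and active $c$, keep three singular fibers on which $c$ is still active, and contract one component of each other fiber. This can be done in $2^{5-d}$ ways, which give disjoint sets of neighbors. So $c$ has at least $2^{6-d}$ active neighbors. If the claim fails, then neither $c$ nor any active neighbor of $c$ is a neighbor of $c'$ or of an active neighbor of $c'$. For $d=4$ this is absurd, since $c$ has only one non-neighbor. For $d=3$ the conic bundles are the classes $-K_X-L$, and non-neighbors correspond to lines that meet. We would get two lines with nine common transversals, while there are at most five.

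Two neighbors are the projections from two of the points blown up by some $\pi$. Then $\sigma\to\cL_\pi$ is injective. Over a generic point $u$ of its image the conics $g$ have no zeros, so $|g|=\|g\|_u$ on the fiber. Thus $\sigma\subset\cT_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $d\ge3$]
A regular function on $X^0$ is a polynomial divided by a unit. Hence, on the fiber of $w$ through $\xi_u$, every regular function has its maximum at $\xi_u$. This characterizes $\xi_u$ independently of $\pi$. The continuous sections over the closed sets $\cT_\pi$ therefore glue, and $\cT$ is a retract of a contractible space. Sections of this kind were studied in \cite{CHW,DP,GRW}. By Lemma \ref{lem:match} and \eqref{eq:max}, the trees determine each $\cL_\pi$ and each $\|g\|_u$, and hence $\cT$. All multiplicities are one, since $\pi$ is birational.
\end{proof}

\section{Double Covers}\label{sec:covers}

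Let $d\le2$. Then $X$ is a separable double cover of $Q=\PP(1,1,3-d)$; see \cite{DM} for characteristic two. We write $t_0,t_1,z$ for the coordinates on $Q$, and $y^2+g_1y=g_2$ for the equation of $X$. The Geiser or Bertini involution $\iota$ negates $Y=2y+g_1$. Each pair $L+\iota L$ is cut out by a form $b_L$ of degree $3-d$ on $Q$. Let $u=(\val b_L)_L$, taken modulo constants, let $\cL$ be the image of $u$, and let $Q_u$ be the fiber in $Q$ over $u\in\cL$.

A \emph{circuit} $\Delta$ is a set of three lines with sum $-3K_X$ if $d=1$. If $d=2$, it is a set of four lines, no two conjugate, with sum $-2K_X$. It is cut out by a section $A_\Delta$ equal to $y$ plus a form on $Q$. Put $\bar\Delta=\iota\Delta$. Then $A_{\bar\Delta}=-\iota A_\Delta$, so
$$A_\Delta+A_{\bar\Delta}=Y,\qquad\text{while}\quad G_\Delta=A_\Delta-A_{\bar\Delta}\quad\text{and}\quad N_\Delta=A_\Delta A_{\bar\Delta}$$
are forms on $Q$. Here $N_\Delta$ is a constant times $\prod_{L\in\Delta}b_L$. Put $a_\Delta=\val(A_\Delta/A_{\bar\Delta})$. The ultrametric inequality gives
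\begin{equation}\label{eq:a}
|a_\Delta|=\max\bigl(0,\log|Y^2/N_\Delta|\bigr)=\max\bigl(0,\log|G_\Delta^2/N_\Delta|\bigr).
\end{equation}

The pair $(u,a)$ determines $w$. For $d=2$ this follows from Lemma \ref{lem:span}. For $d=1$ it says that an additive function on the roots of $\mathrm E_8$ is linear. The involution acts by $(u,a)\mapsto(u,-a)$. For fixed $u$, the vectors $a$ that satisfy the first equation in \eqref{eq:a} for some value of $|Y|$ form a tree $R_u$. It is rooted at $0$, which one reaches by decreasing $|Y|$. So the fiber of $\cT\to\cL$ over $u$ is a compact forest in $R_u$.

Let $\cT^*$ be the space of connected components of these fibers, and let $B=\cT^*/\iota$. A sufficiently fine subdivision of $\cL$ into pointed polyhedra lifts to both spaces. The map $\cT\to\cT^*$ is proper and piecewise linear with contractible fibers, so it is a homotopy equivalence. The map $\cT^*\to B$ is a double cover. It is branched along the subcomplex $Z$ that is the image of $\{a=0\}$.

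\begin{proposition}\label{prop:crit}
The surface $\cT$ is contractible if the following conditions hold.
\begin{enumerate}
\item[\rm(i)] $B$ is contractible.
\item[\rm(ii)] Every component of $Z$ contains the image of a point of $X^0$ fixed by $\iota$.
\item[\rm(iii)] For every nonempty set $\Gamma$ of bounded $2$-cells of $B$ not in $Z$, some edge not in $Z$ lies on exactly one cell of $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Retract everything onto the bounded cells. By (iii), $B$ collapses onto the union $B_1$ of $Z$ and a graph. The collapses avoid $Z$, so they lift to $\cT^*$. Note that $Z\neq\emptyset$, since $\cT^*$ is connected and $B$ is simply connected.

Suppose $Z$ is disconnected. By (i), some edge of the graph separates $B_1$ into two parts that both meet $Z$. Map their preimages to $\pm1\in S^1$, and map the two lifts of the edge to the two half circles. This gives a map $X^0\to S^1$ that takes $\iota$ to conjugation. It lifts to $\varphi:X^0\to\R$, and $\varphi+\varphi\circ\iota$ is constant. So all fixed points have the same image, contradicting (ii).

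Hence $Z$ is connected, and $B_1/Z$ is a tree. Thus $B_1$ collapses onto $Z$, and this lifts as well. We conclude that $\cT\simeq\cT^*\simeq Z\simeq B$.
\end{proof}

\begin{proof}[Proof of contractibility for $d=2$]
Here $\cL$ is the tropical plane of the $28$ bitangents. Each $Q_u$ is connected, so $B=\cL$, and (i) holds.

Suppose a component $Z'$ violates (ii), and let $u\in Z'$. Then the quartic $Y^2$ has no zero on $Q_u$, and $\xi_u$ has two preimages in $X$. So the reduction of $Y^2$ is a square of the form $(\tilde b_L\tilde b_M)^2$. By \eqref{eq:a}, $\|Y^2\|_u\le\|N_\Delta\|_u$ for all $\Delta$.

Normalize $u$ by $\|Y^2\|_u=1$. Then the norms $\|b_L\|_u$ are bounded on $Z'$. Indeed, each is attained on a coordinate axis of $\DD_u$, where two bitangents meet. And $Y$ does not vanish at such a point, because $M\cdot(L+\iota L)=1$. So the piecewise linear function $\sum u_L$ has a minimum on $Z'$. At the minimum, choose coordinates on $\DD_u$ among the $b_L$ so that the reduction of $Y^2$ omits the third one. Enlarge the third radius slightly. This keeps $\|Y^2\|_u$ fixed and decreases no $\|N_\Delta\|_u$. We stay in $Z'$ while $\sum u_L$ drops, a contradiction.

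Suppose $\Gamma$ violates (iii). Start at a generic point $u$ of one of its cells, with coordinates $b,b',b''$ on $\DD_u$ chosen among the $b_L$. For some $\Delta$ we have $\|G_\Delta\|_u^2>\|N_\Delta\|_u$. The quadric $G_\Delta$ has one dominant monomial, and this omits a variable, say $b''$. Shrink the radius of $b''$ until an edge is reached. The monomial stays dominant and $\|N_\Delta\|_u$ does not grow. So $a_\Delta\ne0$ on the whole fiber, and the edge is not in $Z$. It therefore lies on a second cell of $\Gamma$.

We are at a generic point of this edge. So, after possibly swapping $b$ and $b'$, each $\tilde b_L$ is either a multiple of $\tilde b$ or a combination of $\tilde b'$ and $\tilde b''$. The cells along the edge correspond to the lines of the second kind. Each is entered by shrinking the corresponding form, and we arrived through the cell of $\tilde b'$. Thus the second cell is entered by shrinking a form that completes $b,b'$ to coordinates. In these, $G_\Delta$ has the same dominant monomial, and we can continue. By genericity the path meets no vertex. The set of $L$ for which $\|b_L\|_u$ is shrinking can only decrease, so the path ends in an infinite ray. This is impossible in $\Gamma$.
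\end{proof}

\section{Tate Curves}\label{sec:tate}

In this section and the next, $d=1$. The lines $L_\alpha\sim-K_X+\alpha$ are indexed by the roots of $\mathrm E_8$, whose inner product we take to be positive definite. Circuits are \emph{triangles}, that is, triples of roots with sum zero. Let $o$ be the base point of $|-K_X|$. It lies in $X^0$, over the vertex of the cone $Q$. We scale so that $y$, $z$ and all $s_\alpha$ equal $1$ at $o$. Then
$$b_\alpha=s_\alpha s_{-\alpha},\qquad A_\Delta=\prod_{\eta\in\Delta}s_\eta,\qquad G_\Delta=l_\Delta b_\alpha+c_\alpha\quad(\alpha\in\Delta).$$
Here $l_\Delta$, $f_{\alpha\beta}:=b_\alpha-b_\beta$ and $c_\alpha=-Y|_{L_\alpha}$ are forms of degrees $1,2,3$ in $t=(t_0,t_1)$. The coefficient of $z^2$ in $Y^2=G_\Delta^2+4N_\Delta$ shows that
\begin{equation}\label{eq:l}
l_\Delta^2+4\sum\nolimits_{\eta\in\Delta}b_\eta\quad\text{is independent of }\Delta.
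\end{equation}

If two triangles share a root $\eta$, then the difference of their sections $A_\Delta$ is $b_\eta$ times a linear form in $t$. Write the roots of an $\mathrm A_3$ subsystem as $ij$, with $1\le i,j\le4$. Let $m_{ij}$, up to sign, be this form for the two triangles through $ij$. Then
\begin{equation}\label{eq:A3}
\begin{aligned}
s_{12}s_{24}-s_{13}s_{34}&=m_{14}s_{14},&\qquad s_{24}s_{43}-s_{21}s_{13}&=m_{14}s_{23},\\
s_{14}s_{43}-s_{12}s_{23}&=m_{13}s_{13},& s_{21}s_{14}-s_{23}s_{34}&=m_{13}s_{24}.
\end{aligned}
\end{equation}
To see that each form occurs twice, trivialize the torsor near $o$ with $z=1$ and compare linear terms, using $ds_{-\eta}=-ds_\eta$ at $o$. Thus opposite edges have the same form up to sign. Multiplying the third identity by $m_{14}$ and using the first two gives
\begin{equation}\label{eq:mm}
m_{13}m_{14}=b_{12}-b_{34}.
\end{equation}

For a point $x$ and $r\ge0$, let $x[r]$ be the Gauss point of the disc $|z-z(x)|\le r$ on the ruling $t=t(x)$ of $Q$. At $x[r]$ the vector $a$ is defined up to sign, and
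\begin{equation}\label{eq:flow}
|b_\eta|=\max(|b_\eta(x)|,r),\qquad |G_\Delta|=\max(|G_\Delta(x)|,|l_\Delta(x)|\,r).
\end{equation}

\noindent{\bf Points with the Same Tropicalization}\\
Call $x,x'\in X^0(K)$ \emph{twins} if $w(x)=w(x')$ and their images lie in different components of $Q_u$. We lift them so that $|s_\eta(x)|=|s_\eta(x')|$ for all $\eta$. A ruling meets $Q_u$ in a connected set, so twins lie on different rulings. We choose coordinates with $t(x)=(1,0)$ and $t(x')=(0,1)$, and write $\|\cdot\|$ for the Gauss norm on $K[t_0,t_1]$. Evaluation at $x$ and $x'$ shows that
\begin{equation}\label{eq:outer}
\begin{gathered}
\text{the coefficients of $t_0^2$ and $t_1^2$ in $f_{\eta\gamma}$ have size at most }\max(|b_\eta|,|b_\gamma|),\\
\text{with equality for both if }|b_\eta|\ne|b_\gamma|.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:orth}
Let $x,x'$ be twins, and let $|b_\alpha|$ be minimal.
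\begin{enumerate}
\item[\rm(a)] There is a root $\beta$ with $\|f_{\alpha\beta}\|>|b_\beta|$.
\item[\rm(b)] If $\eta\perp\gamma$, then $\|f_{\eta\gamma}\|\le\max(|b_\eta|,|b_\gamma|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, the Gauss point of $\{|t_0|,|t_1|\le1,\ |b_\alpha|\le|b_\alpha(x)|\}$ has the same values $|b_\eta|$ as $x$ and $x'$. Growing polydiscs then join both points to it inside $Q_u$.

For (b), let $\eta=12$ and $\gamma=34$ in an $\mathrm A_3$ subsystem. Rescale the $s_{ij}$ by a character of the root lattice so that $|s_{12}|=|s_{21}|$ and $|s_{34}|=|s_{43}|$. Let $S$ be the larger of these two numbers. Put $S'=\max(|s_{13}|,|s_{24}|)$ and $S''=\max(|s_{14}|,|s_{23}|)$. By \eqref{eq:A3}, $\|m_{14}\|\le SS'/S''$ and $\|m_{13}\|\le SS''/S'$. Now apply \eqref{eq:mm}.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $x,x'$ be twins, and let $a,a'$ be the vectors at $x[r],x'[r]$. If $|a_\Delta|=|a'_\Delta|$ for all $\Delta$, then $a=\pm a'$.
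\end{lemma}

\begin{proof}
Otherwise $a+a'$ and $a-a'$ are nonzero and have disjoint supports. Each has alternating sum zero on the four triangles of any $\mathrm A_3$, taken up to sign. Let $W$ and $W'$ be the sets of roots that occur in the two supports. Suppose $\Delta$ lies in the first support, and $\eta\notin W$ is not orthogonal to it. The relation in the $\mathrm A_3$ they span shows that the reflection of $\Delta$ in $\eta$ lies in that support. So $W$ is stable under reflections in roots outside $W$, and likewise for $W'$.

Suppose $W\cap W'=\emptyset$. Then $W\perp W'$, since the third root of an $\mathrm A_2$ meeting both sets would lie in both. The span of $W$ is then a proper nonzero invariant subspace, which is impossible. So some $\mathrm A_3$ meets both supports, necessarily in two triangles each. Label these $123,134$ and $124,234$.

For $ij=12,23,14$, the values on the two triangles through $ij$ have opposite signs at one of the two points. There $|m_{ij}b_{ij}|=|Y|$. The values $|Y|$ and $|b_\eta|$ are the same at both points. By \eqref{eq:mm} and \eqref{eq:a},
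$$\|b_{13}-b_{24}\|\ge\frac{|Y|^2}{|b_{12}b_{23}|}>|b_{13}|,\qquad \|b_{13}-b_{24}\|\ge\frac{|Y|^2}{|b_{12}b_{14}|}>|b_{24}|.$$
This contradicts Lemma \ref{lem:orth}(b).
\end{proof}

\noindent{\bf Circles}\\
The anticanonical curve $C_t$ is integral. It meets $L_\eta$ in a smooth point $P_\eta\neq o$, and $\eta\mapsto P_\eta$ is additive. Define
$$\Omega_\Delta=\{t\in\PP^1:\ |f_{\alpha\beta}|<|l_\Delta|^2\text{ and }|c_\alpha|<|l_\Delta|^3\text{ for all }\alpha,\beta\in\Delta\}.$$
On $\Omega_\Delta$ we normalize $|l_\Delta|=1$. In the coordinates $y=A_\Delta$, $z=b_\alpha$, the equation $A_\Delta A_{\bar\Delta}=N_\Delta$ reduces to $y^2-\tilde l_\Delta zy=z^3$. So $C_t$ is a Tate curve with parameter $q$, or it is nodal. We perturb all $K$-points off the finitely many nodal fibers. Put $\lambda=\val q$. The \emph{height} of a point with Tate parameter $\phi$ is the distance $h$ from $\val\phi$ to $\lambda\Z$. Tate's series \cite[Chapter V]{Sil} give a center $z_0$ such that
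\begin{equation}\label{eq:tate}
\begin{aligned}
|z-z_0|=|Y|&=e^{-h}&&\text{if }0<h<\lambda/2,\\
|z-z_0|,\ |Y|&\le e^{-h}&&\text{if }h=\lambda/2,\\
|z-z_0|&=|1-\phi|^{-2}&&\text{if }|\phi|=1.
\end{aligned}
\end{equation}
Let $\phi_\eta$ and $h_\eta$ be the parameter and height of $P_\eta$, and put $p_\eta=\val\phi_\eta$. We choose $\phi_\eta$ multiplicatively, so that $p$ is linear. A chord of the nodal cubic that meets it only at the node is tangent to a branch. It follows that $t\in\Omega_{\Delta'}$ exactly when all three roots of $\Delta'$ have positive height, and then $|l_{\Delta'}|=1$.

The skeleton of $C_t$ is a circle. Its points of height $\zeta$ lie over the Gauss point of $|z-z_0|\le e^{-\zeta}$, which we also say lies \emph{on the circle}. The point of height $\lambda/2$ is fixed by $\iota$. Put $\Theta(\phi)=(1-\phi)\prod_{k\ge1}(1-q^k\phi)(1-q^k/\phi)$. Then $A_\Delta/A_{\bar\Delta}=\pm\prod_{\eta\in\Delta}\Theta(\phi_\eta/\phi)/\Theta(\phi_\eta^{-1}/\phi)$. If all $|p_\eta|<\lambda$, it follows that every triangle satisfies
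\begin{equation}\label{eq:orient}
a_\Delta=\zeta\sum\nolimits_{\eta\in\Delta}\sign p_\eta\qquad\text{for small }\zeta=\val\phi>0.
\end{equation}

\begin{lemma}\label{lem:circle}
Suppose $a_\Delta\ne0$ and $|G_\Delta|=|l_\Delta|r$ at $x[r]$. Then $t(x)\in\Omega_\Delta$, and $x[r]$ lies on the circle at a height in $(0,\lambda/2)$.
\end{lemma}

\begin{proof}
For $\eta\in\Delta$ we have $|l_\Delta|^2r^2>|N_\Delta|\ge r^2|b_\eta|$. Hence $r\le|b_\eta|<|l_\Delta|^2$ and $|c_\eta|<|l_\Delta|^3$, so $t(x)\in\Omega_\Delta$ and $x$ has positive height. The function $\log|G_\Delta^2/N_\Delta|$ at $x[r']$ is concave in $\log r'$ for $r\le r'\le1$, and it vanishes at $r'=1$. So $a_\Delta\ne0$ and $|Y|=r'$ for $r\le r'<1$. Thus $|Y|$ is nowhere locally constant on this path, and the path avoids the fixed point of height $\lambda/2$. The claim follows from \eqref{eq:tate}.
\end{proof}

Let $D\subset\Omega_\Delta$ be a closed disc with affine coordinate $t$. The family over $D$ is a Tate curve over the ring of analytic functions \cite[Chapter VII]{DR}. Since $X$ is smooth, $q$ has simple zeros at the nodal fibers $\nu_1,\dots,\nu_n\in D$. Since $D$ is simply connected, the $\phi_\eta$ are meromorphic functions on $D$, invertible away from the $\nu_i$. Write their orders at $\nu_i$ as $(\epsilon_i,\eta)$, with $\epsilon_i$ in the root lattice. Then
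$$\lambda=\text{const}+\sum\nolimits_i\val(t-\nu_i),\qquad p=\text{const}+\sum\nolimits_i\val(t-\nu_i)\,\epsilon_i.$$
Changing the $\phi_\eta$ by powers of $q$ translates all $\epsilon_i$ by a common vector.

\begin{lemma}\label{lem:eps}
Suppose $D$ has generic radius, and evaluate $p,\lambda,h$ at its Gauss point. Put $\epsilon(\eta)=\bigl((\epsilon_i,\eta)-\lfloor p_\eta/\lambda\rfloor\bigr)_i\in\Z^n$.
\begin{enumerate}
\item[\rm(a)] If $h_\eta>0$, then $\epsilon(\eta)\in\{0,1\}^n$. If $h_\eta=0$, then $\epsilon(\eta)$ is $0$ or some $e_i-e_j$.
\item[\rm(b)] If $h_\eta=|p_\eta-k\lambda|<h_\alpha$, then $f_{\alpha\eta}$ has exactly $\sum_i((\epsilon_i,\eta)-k)^2$ zeros in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply $\phi_\eta$ by a power of $q$ so that $0\le p_\eta<\lambda$. Since $P_\eta\ne o$, the function $\Theta(\phi_\eta)$ has no zeros. Its pole at $\nu_i$ has order $\binom{\epsilon(\eta)_i}{2}$. If $h_\eta>0$, then $|\Theta(\phi_\eta)|=1$ for all nearby radii, so there are no poles. In this case (b) follows from $|f_{\alpha\eta}|=e^{-h_\eta}$.

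If $h_\eta=0$, then this holds for nearby radii, so $\sum_i\epsilon(\eta)_i=0$. For $h_\alpha>0$ we have $|f_{\alpha\eta}|=|\Theta(\phi_\eta)|^{-2}$ near the Gauss point. So $f_{\alpha\eta}$ has $\sum_i\epsilon(\eta)_i^2$ zeros in $D$. This number is at most $2$.
\end{proof}

We will use some facts about $\mathrm E_8$. All coefficients of the highest root are at least $2$, and exactly two of them equal $2$. Hence every nonzero lattice vector has inner product at least $2$ with some root. If the maximum is $2$, then the vector has norm $2$ or $4$.

Call $x$ \emph{cyclic} if $t(x)$ lies in some $\Omega_\Delta$ and, for $r=\min_\eta|b_\eta(x)|$, the point $x[r]$ lies on the circle at a height $\zeta\in(0,\lambda/2)$. Then $\val b_\eta(x)=\min(h_\eta,\zeta)$ if $h_\eta>0$, and $|b_\eta(x)|\ge1$ if $h_\eta=0$.

\begin{proposition}\label{prop:twins}
Let $x,x'$ be twins, with $x$ cyclic, $t(x)\in\Omega_\Delta$ and $1=|l_\Delta(x)|\ge|l_\Delta(x')|$. Put $D_\rho=\{|t_1/t_0|\le\rho\}$. Let $\rho_0$ be the supremum of all $\rho$ such that $D_\rho$ lies in some $\Omega_{\Delta'}$.
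\begin{enumerate}
\item[\rm(a)] On the discs $D_\rho$ with $\rho<\min(1,\rho_0)$, we can choose the $\phi_\eta$ so that all $\epsilon_i$ vanish, $p$ is constant, and $|p_\eta|<\lambda$ for all $\eta$.
\item[\rm(b)] We have $|l_\Delta(x')|=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\alpha,\beta$ as in Lemma \ref{lem:orth}, and set $t_0=1$.

(a) Let $D_\rho\subset\Omega_{\Delta'}$ with generic $\rho<1$, and let $\gamma\in\Delta'$, so that $|b_\gamma|<1$. Suppose $\epsilon_i\ne\epsilon_j$. By Lemma \ref{lem:eps}, a root $\eta$ with $(\epsilon_i-\epsilon_j,\eta)\ge2$ has height zero, and $f_{\gamma\eta}$ has two zeros in $D_\rho$. Its coefficient of $t_1^2$ then has size greater than $1$, and greater than that of $t_0^2$. This contradicts \eqref{eq:outer}. So we can take all $\epsilon_i=0$.

Suppose none of these discs contains a nodal fiber. Then all heights are constant. By \eqref{eq:tate}, the inequalities defining $\Omega_\Delta$ hold uniformly. As $l_\Delta$ has no zero with $|t_1|<1$, this forces $\rho_0\ge1$. Now \eqref{eq:tate} and Lemma \ref{lem:eps}(b) give $\|f_{\alpha\beta}\|\le|b_\beta|$, which is false. So $n\ge1$ for large $\rho$, and Lemma \ref{lem:eps}(a) gives $|p_\eta|<\lambda$.

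(b) Suppose $|l_\Delta(x')|<1$. By \eqref{eq:l}, the same holds for every $\Delta'$ with $t(x)\in\Omega_{\Delta'}$. So these forms $l_{\Delta'}$ have no zero in $D_1$.

\smallskip
\emph{Case 1: $\rho_0>1$.} By Lemma \ref{lem:orth}, $\alpha$ and $\beta$ span an $\mathrm A_2$. Its orthogonal complement is an $\mathrm E_6$, and every root $\gamma$ in it satisfies $|b_\gamma|\ge\|f_{\alpha\beta}\|>|b_\alpha|$ and $\|f_{\alpha\gamma}\|=|b_\gamma|$. By \eqref{eq:outer}, $|f_{\alpha\gamma}|=|b_\gamma|>e^{-\zeta}$ wherever $|t_1|<1$.

We claim that $|p_\gamma|\le\lambda/2$ there. Otherwise $h_\gamma$ is nonconstant for $\rho$ just below $1$. If $h_\alpha\neq h_\gamma$ on such an interval, then the smaller one is a constant less than $\zeta$. It must be $h_\alpha=|p_\alpha|$, but $|p_\alpha|\ge\zeta$. So $h_\alpha=h_\gamma$ and $|p_\alpha|=|p_\gamma|$, contradicting $|b_\gamma|>|b_\alpha|$.

Choose simple roots of $\mathrm E_6$ with $p\ge0$, and let $\gamma_0$ be the highest root. Fix $\rho$ slightly above $1$, with $D_\rho\subset\Omega_{\Delta'}$, and let $\epsilon_1,\dots,\epsilon_n$ belong to $D_\rho$. Consider a positive root $\gamma$ of $\mathrm E_6$. If $p_\gamma=0$, take $\eta\in\Delta'$. If $0<p_\gamma<p_{\gamma_0}$, take $\eta=\gamma_0$. In both cases $|b_\gamma|>|b_\eta|$, and $h_\gamma<h_\eta$ up to radius $\rho$. By Lemma \ref{lem:eps}(b), $f_{\eta\gamma}$ has no zero with $|t_1|<1$. By \eqref{eq:outer}, both of its zeros then have $|t_1|=1$. Hence $\sum_i(\epsilon_i,\gamma)^2=2$. If $p_\gamma=0$, then also $\sum_i(\epsilon_i,\gamma)=0$. Otherwise $\epsilon(\gamma)$ or $\epsilon(-\gamma)$ would have an entry $2$.

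If $p$ vanishes on the $\mathrm D_4$ subdiagram, we obtain an isometric embedding of $\mathrm D_4$ into $\mathrm A_{n-1}$. If not, every root with all coefficients in $\{0,1\}$ has $p_\gamma<p_{\gamma_0}$. The norms of these roots determine the Gram matrix, so $\mathrm E_6$ embeds isometrically into $\Z^n$. Both are impossible.

\smallskip
\emph{Case 2: $\rho_0\le1$.} Let $\lambda_0$ be the limit of $\lambda$ as $\rho\to\rho_0$. Every triangle on which $p$ has no zero contains a root with $|p_\eta|=\lambda_0$, since otherwise $\rho_0$ could be increased. Such triangles exist, so $\lambda_0=\max p$. Thus, if a root is a sum of two roots with $p>0$, then $p$ is maximal on it. It follows that $p$ is supported on a single simple root, of coefficient $2$. So $p=\lambda_0\mu/2$, where $\mu$ has norm $2$ or $4$.

Take roots $\theta,\eta$ with $(\mu,\theta)=2$ and $(\mu,\eta)=1$. Then $|b_\theta|,|b_\eta|<1$, while $|f_{\eta\theta}|\to1$ as $\rho\to\rho_0$. If $\mu$ has norm $4$, we can choose $\theta\perp\eta$, contradicting Lemma \ref{lem:orth}. So $\mu=\theta$.

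Put $\Delta'=\{\eta,\theta-\eta,-\theta\}$ and
$$y=A_{\Delta'},\quad z=b_\eta,\quad l=l_{\Delta'},\quad c=c_\eta,\quad f=f_{\eta\theta},\quad f'=f_{\eta,\theta-\eta}.$$
Rescale the $t_i$ so that $D_{\rho_0}$ is the unit disc. By \eqref{eq:outer} and \eqref{eq:tate}, we may assume that $l$ reduces to $t_0$ and $f$ to $t_0t_1$, while $c$ and $f'$ reduce to zero. The equation of $X$ is $y(y-lz-c)=z(z-f')(z-f)$. With $t_2=y/(z-f)$ it becomes
$$z^2+l\,t_2z+f\,t_2^2=t_2^2z+f'z-c\,t_2.$$
This is the del Pezzo surface $X_2\subset\PP(1,1,1,2)$ obtained by contracting $L_\theta$, because $s_\theta t_0,s_\theta t_1,s_\theta t_2$ are its anticanonical sections. The lines of $X_2$ are the $L_\gamma$ with $(\gamma,\theta)=1$. On such a line, $t_2=m(t_0,t_1)$ for a linear form $m$. Also, $z=f_{\eta\gamma}$ reduces to zero there. Hence so does $y$, and so does $m$.

Now put $t_2=1$, and replace $t_0,t_1,z$ by $t_0/\varpi,t_1/\varpi,z/\varpi$ with $|\varpi|$ slightly below $1$. This gives an affine model of $X_2$ with special fiber $z^2+t_0z+t_0t_1=0$. That is a cone over a smooth conic in every characteristic, and the closures of the lines miss it. Complete it to a flat proper model. All these data are defined over a local subring essentially of finite type over $\Z$, which is dominated by a discrete valuation ring. The vanishing cycle of an ordinary quadratic surface singularity is a class of self-intersection $-2$ in the $\ell$-adic cohomology of the generic fiber \cite[Expos\'e XV, \S2.2]{SGA}. It is orthogonal to all curves whose closures miss the singular point. But the lines span $H^2(X_2)$, a contradiction.
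\end{proof}

\section{Collapsing in Degree One}\label{sec:collapse}

We now verify the three conditions of Proposition \ref{prop:crit} for $d=1$.

\begin{proof}[Proof of {\rm(i)}]
Consider the \emph{flow} $x\mapsto x[s\max_\eta|b_\eta(x)|]$ for $0\le s\le1$. It is continuous, and by \eqref{eq:flow} it covers a flow on $\cL$. So it maps components of the fibers $Q_u$ into components. It ends in $Q_0$, all of whose points are joined to the vertex along rulings. Hence it contracts $B$, provided it descends to $B$. For this we must show that twins $x,x'$ keep the same image in $B$.

Let $r_0$ be the largest radius up to which all $|a_\Delta|$ agree at $x[r]$ and $x'[r]$. By Lemma \ref{lem:sign}, the images in $\cT/\iota$ agree up to $r_0$. Suppose $r_0<\infty$. Replace $x,x'$ by general $K$-points over these two discs, with the same value of $w$. For $r$ slightly above $r_0$, after possibly swapping the points, some $|a_\Delta|$ is larger at $x[r]$ than at $x'[r]$. By \eqref{eq:a} and \eqref{eq:flow}, this forces $|G_\Delta|=|l_\Delta(x)|r$ at $x[r]$, and $|l_\Delta(x)|>|l_\Delta(x')|$. By Lemma \ref{lem:circle}, $x$ is cyclic. By Proposition \ref{prop:twins}(b), the new points are not twins. So they lie over one component of $Q_u$, and this remains true at all later times.
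\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $a(x)=0$. If $a$ vanishes at every $x[r]$, this path leads to the fixed point $o$. Otherwise let $r_0$ be the largest radius up to which $a$ vanishes. By Lemma \ref{lem:circle}, applied to slightly larger radii, $x[r_0]$ lies on the circle at some height $\zeta_0>0$. On the circle, $a_\Delta=0$ if $\Delta$ contains a root of height zero. For the other triangles, $|a_\Delta|$ is the positive part of $\sum_{\eta\in\Delta}\min(h_\eta,\zeta)-2\zeta$. This function is concave and vanishes at $0$. So $a=0$ for $\zeta_0\le\zeta\le\lambda/2$, and this arc ends at a fixed point.
\end{proof}

For (iii) we describe the $2$-cells. If $r=|b_\alpha|$ is minimal, then $|b_\eta|=\max(r,|f_{\alpha\eta}(t)|)$. So $u$ is a piecewise linear function of $\log r$ and of the retraction of $t$ to a finite tree. We take this tree to contain the zeros of all our binary forms, and we take the subdivision of $\cL$ fine enough. Then, over the interior of a $2$-cell, each component of $Q_u$ has the form $\{|t|=\rho,\ |b_\alpha|=r\}$ for a suitable coordinate $t$. On it, each of our forms has one dominant term, and $(\log\rho,\log r)$ are coordinates on the cell. We call the resulting family of Gauss points a \emph{sheet}. A cell of $B$ may have several sheets.

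Consider a cell of $B$ with $a_\Delta\ne0$. It is a \emph{branch cell} if $|G_\Delta|>|l_\Delta|r$, and a \emph{circle cell} if $|G_\Delta|=|l_\Delta|r$. This does not depend on the sheet, since it is read off from the change of $|a_\Delta|$ along the flow.

On a sheet of a circle cell, let $D$ be the disc bounded by $|t|=\rho$ that avoids the zero of $l_\Delta$. By Lemma \ref{lem:circle} and the maximum principle, $D\subset\Omega_\Delta$. We write $D=\{|t|\le\rho\}$ and normalize $|l_\Delta|=1$. Then $|Y|=r=e^{-\zeta}$ with $\zeta<h_\alpha$. If $|b_\eta|>r$, the \emph{class} of $\eta$ is the number of zeros of $f_{\alpha\eta}$ in $D$. This is the exponent of $\rho$ in $|b_\eta|$. At least two of the classes $0,1,2$ occur, since the cell has dimension two. The normalization $|Y|=r$ depends only on $w$. So the classes are independent of the sheet, up to a common factor.

\begin{proof}[Proof of {\rm(iii)}]
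Suppose $\Gamma$ violates (iii).

\smallskip
\emph{Step 1: There are no branch cells in $\Gamma$.} Otherwise take a generic point of one. Among the points of $\Gamma$ that flow to it, let $v$ maximize $\max u-\min u$. The flow has a constant direction in each $2$-cell. So $v$ lies on an edge, and by genericity it is interior to an edge transverse to the flow. By \eqref{eq:flow}, every point over $v$ flows to the branch cell with $|G_\Delta|$ constant and $|N_\Delta|$ nondecreasing. So $v\notin Z$, and $v$ lies on two cells of $\Gamma$. The flow line from $v$ enters only one cell. By continuity, the flow in every other cell at $v$ runs into the edge. This contradicts the choice of $v$.

\smallskip
\emph{Step 2: Slices.} We distinguish two cases.
\begin{enumerate}
\item[(A)] Some cell of $\Gamma$ has a root of class $0$. Let $\Gamma'$ consist of all such cells. Slice them by one generic level set of $\zeta$.
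\item[(B)] In every cell of $\Gamma$ the classes are $1$ and $2$. Fix a root $\beta$ that has class $1$ somewhere, and let $\Gamma'$ consist of the cells of $\Gamma$ where it does. Slice them by one generic level set of $|b_\beta|/r$.
\end{enumerate}
We choose the level so that some slice is nonempty. Along each slice, $\psi=\sum_\eta\val b_\eta+240\log r$ increases strictly as $\rho$ decreases. It is a continuous function on $B$. Let $v$ be an endpoint of a slice with $\psi$ maximal, and let $\sigma\in\Gamma'$ contain that slice. Then $v$ is interior to an edge. Fix a sheet of $\sigma$. Let $D$ and $r=e^{-\zeta}$ be its limits at $v$, and let $U$ be the component of $Q_u$ containing its limit point. Since $|a_\Delta|$ does not decrease along the slice, it is nonzero at this point.

\smallskip
\emph{Step 3: Every point over $U$ has $t\in D$ and $|Y|=\min_\eta|b_\eta|=r$, and is cyclic.} It suffices to show that $t\in D$ and $\min|b_\eta|=r$ on $U$, and that some root $\alpha$ has $h_\alpha>\zeta$ at the Gauss point of $D$. Indeed, by Lemma \ref{lem:eps}(a) heights do not decrease as a disc shrinks, so \eqref{eq:tate} then applies.

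In case (A), $\zeta$ is constant on the slice, so $h_\alpha>\zeta$ persists. Let $\gamma$ have class $0$, and let $\beta$ have positive class. On $U$ we have $|b_\gamma|=|f_{\alpha\gamma}|$, and $|f_{\alpha\beta}/f_{\alpha\gamma}|$ is at most its value at the Gauss point of $D$. This fails for slightly larger discs. So the connected set $t(U)$ lies in $D$. There $|f_{\alpha\gamma}|$ is constant, and hence so are all $|b_\eta|$ on $U$.

In case (B), apply Lemma \ref{lem:eps} on the final part of the slice. Since class $2$ occurs, $n\ge2$. We may assume that $\epsilon(\beta)=e_1$. Put $\delta=\epsilon_1-\epsilon_2\ne0$. Every root with $(\delta,\eta)\ge2$ has height zero and $\epsilon(\eta)=e_1-e_2$. So $\delta$ has norm $2$ or $4$. In the latter case, two such roots differ by a root of class $0$, which is excluded. So $\delta$ is a root, and $\beta'=\beta-\delta$ is a root with $h_{\beta'}=h_\beta$ and $\epsilon(\beta')=e_2$.

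By Lemma \ref{lem:eps}(b), applied to subdiscs, the reductions of $f_{\alpha\beta},f_{\alpha\beta'},f_{\alpha\delta}$ on $D$ are $t-\tilde\nu_1$, $t-\tilde\nu_2$ and their product. The ratios of their absolute values are constant on $U$. So $t(U)$ lies in $D$ and avoids the residue discs of $\nu_1$ and $\nu_2$. Again all $|b_\eta|$ are constant on $U$.

Now choose $\alpha$ of maximal height on the final part of the slice. As functions of $-\log\rho$, the height $\zeta$ has slope $1$, and $h_\alpha$ has slope $n/2$ or a nonnegative integer. If that slope is nonzero, $h_\alpha>\zeta$ persists. Suppose it is zero. Normalize $\epsilon_1=0$, so that all $|p_\eta|\le\lambda$. Choose the sign of $\alpha$ so that $p_\alpha=h_\alpha$ and $\epsilon(\alpha)=0$, and choose simple roots with $p\ge0$.

Then $\alpha=\eta+\eta'$ for roots with $p_\eta\ge p_{\eta'}\ge0$. This is clear unless $\alpha$ is simple. In that case let $\gamma$ be an adjacent simple root. The highest root gives $2(p_\alpha+p_\gamma)\le\lambda$. So $p_\gamma=0$ by maximality of $h_\alpha$, and $\alpha=(\alpha+\gamma)-\gamma$. By Lemma \ref{lem:eps}(a), $\epsilon(\eta)=\epsilon(\eta')=0$. Since $\eta'$ is not of class $0$, we get $\zeta\le h_{\eta'}\le h_\alpha/2$. This completes Step 3.

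\smallskip
\emph{Step 4: Every component of $Q_u$ over $v$ contains the limit of a sheet of $\sigma$.} These components are linked by chains of twins. So it suffices to treat twins $x,x'$ with $x$ over $U$. We have $|G_\Delta(x')|=r$. If $|l_\Delta(x')|\ge1$, then $x'$ is cyclic by Lemma \ref{lem:circle}. Hence Proposition \ref{prop:twins} applies in at least one order. It gives $|l_\Delta(x')|=1$, and so it applies in both orders.

The disc $D$ does not contain $t(x')$. Otherwise $x'$ would be joined to $U$ as in Lemma \ref{lem:orth}(a). So $D=D_{\rho_1}$ with $\rho_1<1$. In case (B), this contradicts Proposition \ref{prop:twins}(a), because $\epsilon_1\neq\epsilon_2$.

In case (A), let primes denote the data on the mirror discs $\{|t_0/t_1|\le\rho\}$ around $t(x')$. By \eqref{eq:outer}, the Gauss point with radii $(\rho,r)$ and its mirror have the same $u$ for all $\rho\le1$. Let $p,p'$ be the constant vectors from Proposition \ref{prop:twins}(a). Lemma \ref{lem:sign} and \eqref{eq:orient} show that, after possibly negating $p'$, the function $\frac12(\sign p_\eta-\sign p'_\eta)$ is additive. Its values lie in $\{0,\pm1\}$, so it is zero.

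Let $\beta$ have positive class on $\sigma$, and choose signs with $p_\alpha,p_\beta>0$. At radius $\rho_1$ we have
$$\kappa:=\val b_\beta(x)=\lambda-p_\beta\in(0,\zeta],\qquad \zeta<p_\alpha<\lambda-\zeta.$$
Since $\|f_{\alpha\beta}\|>|b_\beta(x)|$, the roots $\alpha,\beta$ are not orthogonal. Since $p_\alpha+p_\beta>\lambda$, their sum is not a root. So $\gamma=\beta-\alpha$ is a root. It has $\kappa+p_\gamma=\lambda-p_\alpha>\zeta$ and $p_\gamma>0$, and hence $p'_\gamma>0$. Evaluating $b_\alpha$ and $b_\gamma$ at the twins gives
$$p'_\alpha\ge\zeta,\qquad \min(p_\gamma,\zeta)=\min(p'_\gamma,\zeta).$$
In fact $p'_\alpha>\zeta$. Indeed, $\zeta$ is generic, while $p'$ is determined by one of finitely many nodal fibers.

For $\rho\le\rho_1$ we have $\lambda'-p'_\beta\ge\kappa$. Otherwise $h'_\beta<\min(\kappa,h'_\alpha)$, which gives $|f_{\alpha\beta}|>|b_\beta(x)|$ on the mirror disc. So the heights of the triangle $\{\alpha,\gamma,-\beta\}$ stay bounded away from zero, and this description is valid slightly beyond $\rho_1$. Moreover,
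$$h'_\alpha\ge\min(p'_\alpha,\ \kappa+p'_\gamma)>\zeta\qquad\text{for }\rho\le\rho_1.$$
Thus the mirror points have $|Y|=r$ up to a radius slightly above $\rho_1$. Along the two paths from $x$ and $x'$, the values of $u$ and $|Y|$ agree, and the support of $a$ only shrinks. So the paths have the same image in $\cT/\iota$. Beyond $\rho_1$ the mirror path therefore lies on a sheet of $\sigma$, as claimed.

\smallskip
\emph{Step 5: Conclusion.} By Steps 3 and 4, $v\notin Z$. So $v$ lies on a second circle cell $\sigma'\in\Gamma$. A sheet of $\sigma'$ has its limit in some component over $v$, and by Step 4 we may call it $U$. By Step 3, this limit has height $\zeta$, and its disc $D'$ lies in $D$. Hence a root of class $0$ on $\sigma$ has class $0$ on $\sigma'$. In case (B), $\beta$ has class at most $1$ on $\sigma'$. So $\sigma'\in\Gamma'$.

By the choice of $v$, the slice of $\sigma'$ also arrives at $v$ with decreasing $\rho$. Step 3 for $\sigma'$ gives $D\subset D'$. Thus both slices consist of the same circle points over the discs slightly larger than $D$. So $\sigma=\sigma'$, a contradiction.
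\end{proof}

\section{Recovering the Surface from its Trees}\label{sec:trees}

It remains to prove the second assertion of Theorem \ref{thm:main} for $d\le2$. Let $X,X'$ have isomorphic tree arrangements, and match their sections by Lemma \ref{lem:match}.

If two circuits share a line $L$, then both of their sections $A_{\bar\Delta}$ equal $Y$ on $L$. Any two circuits are linked by a chain of such pairs. So, after rescaling $y'$, each $|A_\Delta|$ is the same function of the $|s_L|$ on both surfaces. For $d=1$, the same argument shows that the normalizations at $o$ are already matched. Indeed, a function on the roots with the same sum on all triangles is affine, and hence zero in $V$. Thus both surfaces have the same coordinates $(u,a)$ and the same trees $R_u$.

Next we match the Gauss points over generic points of $2$-cells. For $d=2$ we have $\cL=\cL'$, and we match $\xi_u$ with $\xi'_u$. For $d=1$, a point $\xi$ of a sheet is given by $\alpha$, a radius $r$ and a point $t$. This $t$ separates zeros of the forms $f_{\alpha\eta}$, so it lies in the tree $T_\alpha$ of $L_\alpha$. The isometry $T_\alpha\to T'_\alpha$ gives a point $\xi'$ with the same $u$, and this is a bijection. We scale coordinates so that $|f_{\alpha\eta}|=|f'_{\alpha\eta}|$ on the parts of these trees in the discs $|t|\le\rho$. In both degrees, $\xi$ and $\xi'$ are the Gauss points of polydiscs $\DD$ and $\DD'$.

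\begin{lemma}\label{lem:escape}
If $a_\Delta\ne0$ over $\xi$, then there are points $x,x'$ on lines of $X,X'$, lying over $\DD,\DD'$, such that $|s_L(x)|=|s'_L(x')|$ for all $L$ and $|G_\Delta(x)|=|G_\Delta(\xi)|$.
\end{lemma}

\begin{proof}
For $d=2$ this follows from \eqref{eq:max}. For a branch cell in degree one, take the corresponding points of $T_\alpha$ and $T'_\alpha$.

For a circle cell, let $\beta$ have the smallest positive class. Choose its sign so that $L_\beta$ meets $L_\alpha$ over a point $t_*\in D$. Let $t^\circ$ be the point between $t_*$ and $t$ where $|f_{\alpha\beta}|=r$, and let $x\in L_\beta$ lie over $t^\circ$. Then $|b_\alpha(x)|=r$, and so $|G_\Delta(x)|=r$. Define $x'\in L'_\beta$ by transporting $t^\circ$ with the isometry of $T_\alpha$. We must show that $t^\circ\in T_\beta$, and that the isometry of $T_\beta$ gives the same point.

The two isometries agree at the common leaf $t_*$. They agree near it, because both preserve $|f_{\alpha\beta}/b_\eta|$ for a form $b_\eta$ that is nonzero at the intersection point. If $\beta$ has class $1$, then on both surfaces $t^\circ$ lies on the path from $t_*$ to the other zero of $f_{\alpha\beta}$. If $\beta$ has class $2$, then some $\gamma$ has class $0$. On both surfaces $f_{\beta\gamma}$ has no zero in the disc bounded by $t^\circ$, so $t^\circ$ lies on the paths from $t_*$ to the zeros of $f_{\beta\gamma}$. In either case, the isometry of $T_\beta$ respects these paths, so the two isometries agree at $t^\circ$.
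\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
In Lemma \ref{lem:escape} we have $|G_\Delta(x)|^2>|N_\Delta(x)|$. So $A_\Delta$ and $A_{\bar\Delta}$ have different absolute values at $x$, and therefore $|G'_\Delta(\xi')|\ge|G'_\Delta(x')|=|G_\Delta(\xi)|$. By symmetry and \eqref{eq:a}, all $|a_\Delta|$ agree over $\xi$ and $\xi'$. If $a\ne0$, then $|Y|$ takes the same value at $\xi,x,x',\xi'$.

Suppose $a_\Delta$ and $a_{\Delta'}$ are both positive at a point over $\xi$. The form $A_\Delta-A_{\Delta'}$ on $Q$ is smaller than $|Y|$ at $\xi$, and hence at $x$. So $a_\Delta$ and $a_{\Delta'}$ have the same sign at $x$. The same argument applies to $\xi'$ and $x'$. Thus the vectors $\pm a$ over $\xi$ and $\xi'$ coincide.

Hence $\cT$ and $\cT'$ have the same $2$-cells on which $u$ is injective. These cells also have the same multiplicities. Up to a lattice index, a multiplicity is the degree of the fiber over a two-dimensional quotient torus \cite{BPR}, which we take to be given by monomials in the $b_L$. The degree contributed by $\xi$ depends only on the dominant terms of the $b_L$. It is counted once for each of $\pm a$, and twice if $a=0$.

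The difference $\cT-\cT'$ is therefore a balanced cycle on whose cells $u$ has rank one. Suppose it is nonzero. Cut it with a generic level set of a general linear function of $u$. This gives a nonzero balanced $1$-cycle with compact support in finitely many of the trees $R_u$. Its support has a leaf, where balancing fails. So $\cT=\cT'$.
\end{proof}

We close with what remains open. Theorem \ref{thm:main} reduces the classification of tropical del Pezzo surfaces to that of their tree arrangements. We have not enumerated the generic arrangements in degrees $2$ and $1$, or their face numbers. It would also be interesting to know whether the tropicalization map has a continuous section in these two degrees, as it does for $d\ge3$.

\end{document}
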